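\documentclass[preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\br}[2]{[\![\,#1,#2\,]\!]}
\newcommand{\cD}{{\cal D}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cM}{{\cal M}}
\begin{document}

\title{Exact constraint algebra for the holographic dual of a matrix field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The quantum renormalization group maps a $D$-dimensional matrix field theory to a $(D+1)$-dimensional theory with $D+1$ local constraints. Their closure has so far been argued at the large $N$ saddle point, or postulated. We construct a background independent coarse graining for which it can be proved. The constraints are first-class as operators, off shell and at every finite $N$. They annihilate the non-perturbative partition function and determine its perturbation series uniquely. An invertible recombination of them obeys the hypersurface deformation algebra of general relativity, without a gradient expansion and to all orders in $1/N$. The metric in this algebra is a composite operator built from the exact two-point function. We also show that the constraints of the originally proposed scheme are not first-class in the presence of a quartic interaction.
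\end{abstract}

\maketitle

\section{Introduction}

Does the freedom to coarse grain at different rates in different places amount to general covariance in one more dimension? A positive answer would explain, from the field theory side, the gauge symmetry of the bulk in the AdS/CFT correspondence\cite{MALDACENA}. The question was made concrete by Lee\cite{LEE12}. In his quantum renormalization group (RG), the single-trace sources of a $D$-dimensional matrix field theory become dynamical fields in $D+1$ dimensions. The local rate of coarse graining is the lapse, a relabeling of points is the shift, and they multiply $D+1$ constraints. Since the partition function depends on neither, the brackets of the constraints vanish at the large $N$ saddle point. From this it was concluded that the constraints are classically first-class.

Later work has built on this conclusion. It was used to fix the kinetic term of the metric in a hypothetical theory whose only light single-trace operator is the stress tensor\cite{LEE13}. Shyam postulated the Dirac algebra of hypersurface deformations\cite{TEITELBOIM} as a consistency condition on the RG and worked out its consequences\cite{SHYAM}. Explicit local schemes have been studied for lattice vector models\cite{LUNTS,LEE16} and for matrix quantum mechanics\cite{MELO}. The gravitational constraints can also be obtained by deforming the boundary theory with products of stress tensors\cite{MMV,WALL}. The exact result closest to our problem is a model of a rectangular matrix with a first-class operator algebra\cite{LEE19}. Its gauge symmetry is much larger than the diffeomorphism group. The Dirac algebra appears there in the classical limit, at leading order in gradients, when all modes other than the spin two mode are turned off.

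To our knowledge, closure of the $D+1$ constraints has not been derived for any interacting continuum matrix theory. The saddle point argument does not suffice. The commutator of two operators that annihilate the partition function annihilates it too, but it may be a new Schwinger-Dyson equation. In this paper we prove the following statements for the Euclidean version of the model of Ref.~\cite{LEE12}, in any dimension and at any coupling.

\begin{enumerate}
\item There is a local RG scheme, with no background metric, whose $D+1$ constraints are at most quadratic in the momenta and are first-class as operators at every finite $N$. They annihilate the partition function and determine its Taylor series in the sources.
\item On the open region of phase space where a composite metric is non-degenerate, an equivalent set of constraints obeys the Dirac algebra to all orders in $1/N$. No field is added or turned off, and no gradient expansion is made.
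\item In the scheme of Ref.~\cite{LEE12} the constraints are not first-class, even at $N=\infty$. A change of scheme is therefore necessary.
\end{enumerate}

Several ingredients are borrowed. The coarse graining is Wilson's incomplete integration\cite{WILSON}, which was used on a lattice with a site dependent rate in Refs.~\cite{LUNTS,LEE16}. Hamiltonians that join and split traces go back to Refs.~\cite{JEVICKI,PERIWAL,BECCHI}. The passage between commuting constraints and the Dirac algebra is known for gravity coupled to dust\cite{BROWN}. Metrics built from normalized two-point functions appear in Ref.~\cite{AOKI}, and a composite structure function appears in Ref.~\cite{LEE19}. The new steps are a covariant continuum form of the coarse graining, a proof that its algebra holds on the whole phase space of sources, and the observation that this phase space already contains a commuting clock and metric.

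The paper is organized as follows. In Sec.~II we write the field theory so that the metric enters only through the sources. In Sec.~III we derive the basic operator algebra on the space of sources. The Hamiltonian and momentum constraints are obtained in Secs.~IV and V. The first statement is proved in Sec.~VI and the second in Sec.~VII. In Sec.~VIII we compute the bulk metric of translationally invariant theories. The third statement is proved in Sec.~IX. Appendix A contains a lemma used in Sec.~III.

\section{Model}

\subsection{Matrix field theory}

Let $M$ be a closed connected $D$-dimensional manifold with Riemannian metric $G_0$. The field $\phi(x)$ is a real symmetric traceless $N\times N$ matrix, $N\ge2$. It has $\nu N^2$ components, where $2\nu=1+1/N-2/N^2$. We write $\tau=\frac1N\tr$. The action is
\begin{equation}
S=\frac N2\int\tr\,(\phi\,C^{-1}\phi)+N^2U[\phi],\qquad
C^{-1}=\Omega e^{\epsilon\Omega},\qquad \Omega=-\nabla^2+m^2,
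\label{action}
\end{equation}
with $\epsilon,m>0$. The interaction $U$ is a finite sum of integrated single-trace monomials in $\phi$ and its derivatives, with smooth couplings. We assume that it is real and bounded below. The main example is
\begin{equation}
U=\frac\lambda4\int\tau(\phi^4),\qquad\lambda\ge0 .
\label{quartic}
\end{equation}
The propagator $C$ has a smooth kernel, so the theory is defined non-perturbatively.

\subsection{Removing the background metric}

We regard the field as a half-density, using $G_0$ to identify half-densities with functions in Eqs.~(\ref{action}) and (\ref{quartic}). For a half-density $\Phi$, the action $\frac N2\int\tr\,\Phi^2$ needs no metric. It defines the white noise measure $\mu$, with
\begin{equation}
\langle\Phi_I(x)\Phi_{I'}(y)\rangle_\mu=\frac1N\,\delta_{II'}\delta(x,y).
\end{equation}
Here $\Phi=\sum_I\Phi_It_I$ and $\tr(t_It_{I'})=\delta_{II'}$. We take $\mu$ as the reference measure and put everything else into the sources.

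Choose any $\kappa>0$ and define
\begin{equation}
K=\Big(\frac{C}{1+\kappa C}\Big)^{1/2},\qquad
V[\Phi]=-\frac\kappa2\int\tau\big((K\Phi)^2\big)+U[K\Phi].
\label{embed}
\end{equation}
The quadratic part of the weight $e^{-N^2V}d\mu$ has kernel $1-\kappa K^2=(1+\kappa C)^{-1}$. Hence $\phi=K\Phi$ has propagator $K^2(1+\kappa C)=C$ and interaction $U$. Its correlation functions are exactly those of Eq.~(\ref{action}), for every $\kappa$. The Gaussian integral gives $\det(1+\kappa C)^{\nu N^2/2}$, which is finite. Since $K$ has a smooth kernel, so does every vertex of $V$.

We now allow general vertices. For a word $X=x_1\cdots x_k$ of points, let $|X|=k$, let $\bar X$ be the reversed word, and set
\begin{equation}
\Phi_X=\Phi(x_1)\cdots\Phi(x_k),\qquad O(X)=\tau(\Phi_X).
\end{equation}
A repeated word is integrated over its points and summed over its length. The sources $J(X)$, $|X|\ge2$, are smooth half-densities in each argument. They are invariant under cyclic permutation and reversal, and vanish for large $|X|$. The partition function is
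\begin{equation}
Z[J]=\int d\mu\;e_J[\Phi],\qquad e_J=e^{-N^2V},\qquad V=J(X)O(X).
\label{Z}
\end{equation}
We call $J$ admissible if $|e_J|^s$ is integrable for some $s>1$. The sources in Eq.~(\ref{embed}) are admissible, because $U$ is bounded below and $\kappa K^2$ is trace class with norm less than one. For admissible $J$ all polynomial insertions are finite, by H\"older's inequality. Derivatives of $Z$ with respect to $J$ mean such insertions. They are ordinary derivatives along imaginary directions of $J$, which preserve admissibility.

Eq.~(\ref{Z}) refers only to the manifold. As in Ref.~\cite{LEE12}, the metric is part of the source: it is read off from the two-derivative term in the gradient expansion of $J(xy)$.

\section{Dynamical sources}

The momenta conjugate to the sources are
\begin{equation}
\hat P(X)=-\frac1{N^2}\frac{\delta}{\delta J(X)},\qquad \hat P(X)\,e_J=O(X)\,e_J .
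\end{equation}
We set $P(\emptyset)=1$, $P(x)=0$ and $j(X)=|X|J(X)$. For a function $B(J,P)$, the operator $\hat B$ is defined with all momenta on the right, and $B$ is called its symbol. The symbol of a product is
\begin{equation}
B\star B'=\sum_{k\ge0}\frac{(-1)^k}{k!\,N^{2k}}\;\partial_P^kB\cdot\partial_J^kB' .
\label{star}
\end{equation}
The bracket $\br{\hat B}{\hat B'}=N^2[\hat B,\hat B']$ reduces to the Poisson bracket at $N=\infty$. An identity holds \emph{off shell} if it holds between symbols for all $J$ and all distributions $P$ with the symmetries of $J$. In particular, $P$ need not come from a matrix configuration.

Two kinds of operators on functionals of $\Phi$ will be needed,
\begin{equation}
\Delta[R]=\frac1N\sum_I\int_{x,y}R(x,y)\frac{\delta^2}{\delta\Phi_I(x)\delta\Phi_I(y)},\qquad
\Lambda[A]=\sum_I\int_x(A\Phi_I)(x)\frac{\delta}{\delta\Phi_I(x)} .
\end{equation}
Here $R$ is a symmetric distribution and $A$ is a differential operator with smooth coefficients. Direct differentiation gives
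\begin{align}
[\Delta[R],\Delta[R']]&=0,\qquad [\Delta[R],\Lambda[A]]=\Delta[AR+RA^T],\nonumber\\
[\Lambda[A],\Lambda[A']]&=-\Lambda\big[[A,A']\big].
\label{fieldalg}
\end{align}

Let us apply them to $e_J$. The matrix $\Theta(x)=j(xX)\Phi_X$ is symmetric, by the reversal symmetry of $J$, and
\begin{equation}
\frac{\delta V}{\delta\Phi_I(x)}=\tau\big(t_I\Theta(x)\big),\qquad
\frac{\delta^2V}{\delta\Phi_I(x)\delta\Phi_I(y)}=j(xXyY)\,\tau(t_I\Phi_Xt_I\Phi_Y).
\end{equation}
The sums over $I$ follow from
\begin{equation}
\sum_I(t_I)_{ab}(t_I)_{cd}=\frac12(\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc})-\frac1N\delta_{ab}\delta_{cd}.
\end{equation}
The result is
\begin{equation}
\Delta[R]\,e_J=\frac{N^2}2\,\hat Q[R]\,e_J,\qquad \Lambda[A]\,e_J=N^2\hat L[A]\,e_J ,
\label{dict}
\end{equation}
where $Q[R]=\int_{x,y}R(x,y)Q(x,y)$ and
\begin{align}
Q(x,y)={}&2\,j(xX)j(yY)\big[P(XY)-P(X)P(Y)\big]\nonumber\\
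&-j(xXyY)\Big[P(X)P(Y)+\frac1NP(\bar XY)-\frac2{N^2}P(XY)\Big],
\label{Q}\\
L[A]={}&-\int_x(A^Tj)(xX)\,P(xX).
\end{align}
In the last line $A^T$ acts on the argument $x$. No power of $1/N$ has been dropped. The kernel $Q(x,y)$ is smooth and symmetric. Every $P$-derivative of $Q$ or $L$ is a smooth kernel. Products of these operators are therefore well defined through Eq.~(\ref{star}), and no $\delta(0)$ arises.

Operators on $\Phi$ commute with operators on $J$. If $\hat B e_J=b\,e_J$ and $\hat B'e_J=b'e_J$, with $b,b'$ acting on $\Phi$, it follows that $[\hat B,\hat B']e_J=-[b,b']e_J$. Eqs.~(\ref{fieldalg}) and (\ref{dict}) then show that the relations
\begin{align}
\br{\hat Q[R]}{\hat Q[R']}&=0,\qquad
\br{\hat Q[R]}{\hat L[A]}=-\hat Q[AR+RA^T],\nonumber\\
\br{\hat L[A]}{\hat L[A']}&=\hat L\big[[A,A']\big]
\label{QL}
\end{align}
are true when applied to $e_J[\Phi]$. This says that their symbols agree at $P=O[\Phi]$. At fixed $N$ that is a small subset of phase space, because traces of finite matrices are not independent. However, the symbols are polynomials in $N$ and $1/N$, and they agree on this subset for every $N$. We prove in Appendix A that they must then agree everywhere. \emph{Thus Eq.~(\ref{QL}) holds off shell at every $N$.}

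The operator $\hat Q$ has a simple meaning. Two Gaussian integrations by parts in Eq.~(\ref{dict}) give
\begin{equation}
\langle Q(x,y)\rangle\equiv\frac{\hat Q(x,y)Z}{Z}=2\big\langle\tau(\Phi(x)\Phi(y))\big\rangle-2\nu\,\delta(x,y).
\label{twopt}
\end{equation}
This is the exact two-point function with the white noise subtracted.

\section{Coarse graining}

Given a function $a(x)\ge0$, we replace the field by
\begin{equation}
\Phi\;\to\;e^{-a}\Phi+\sqrt{1-e^{-2a}}\;\zeta ,
\label{channel}
\end{equation}
where $\zeta$ is an independent white noise. Under $\mu$ the joint law of the old and new fields is symmetric. The measure $e_J\,d\mu$ therefore becomes $e'\,d\mu$, with
\begin{equation}
e'[\Phi]=\int d\mu(\zeta)\;e_J\big[e^{-a}\Phi+\sqrt{1-e^{-2a}}\,\zeta\big],
\label{mehler}
\end{equation}
and the partition function is unchanged.

Although the rule is ultralocal, it removes short distance modes first. For the free theory and constant $a$, the propagator $1+\kappa C$ becomes $1+\kappa e^{-2a}C$. Modes with $\Omega\gg\kappa e^{-2a}$ are reduced to noise, while softer modes keep a propagator proportional to $C$. It is the action itself that decides which modes are hard.

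For $a=\alpha\,dz$, Eq.~(\ref{mehler}) gives
$e'=e_J+dz\,(\Delta[\alpha]-\Lambda[\alpha])e_J$ to first order, where $\alpha$ is viewed as a multiplication operator. By Eq.~(\ref{dict}) this equals $(1-N^2dz\,\hat h[\alpha])e_J$, with
\begin{equation}
h[\alpha]=L[\alpha]-\frac12Q[\alpha]
=-\int_x\alpha(x)\Big[j(xX)P(xX)+\frac12Q(x,x)\Big].
\label{h}
\end{equation}
This is the Hamiltonian constraint. It has the three parts found in Ref.~\cite{LEE12}. The terms linear in $P$ are the single-trace beta functions. The terms quadratic in $P$ come from double-trace operators and make the sources fluctuate, including $J(xy)$. The term without momenta is the Casimir energy density $\nu j(xx)$. For the sources (\ref{embed}) it equals $-\nu\kappa K^2(x,x)$, whose heat kernel expansion begins with a cosmological constant and the scalar curvature of $G_0$.

\section{Shift}

A vector field $\xi$ acts on half-densities by
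\begin{equation}
\cL_\xi=\xi^\mu\partial_\mu+\tfrac12(\partial_\mu\xi^\mu),\qquad \cL_\xi^T=-\cL_\xi .
\end{equation}
Since $\cL_\xi$ is antisymmetric, diffeomorphisms preserve $\mu$. The generator that relabels the points of the coarse grained field is
\begin{equation}
\cD[\xi]=L[\cL_\xi]=(\cL_\xi J)(X)\,P(X),
\end{equation}
where $\cL_\xi$ now acts on all arguments of $J$. This is the momentum constraint.

\section{Construction of bulk theory}

The algebra of the constraints follows from Eq.~(\ref{QL}). Multiplication operators commute, so
\begin{equation}
\br{\hat h[\alpha]}{\hat h[\beta]}
=-\tfrac12\br{\hat Q[\alpha]}{\hat L[\beta]}+\tfrac12\br{\hat Q[\beta]}{\hat L[\alpha]}
=\hat Q[\alpha\beta]-\hat Q[\alpha\beta].
\end{equation}
Using also $[\cL_\xi,\alpha]=\xi\cdot\partial\alpha$, we obtain
\begin{align}
\br{\hat h[\alpha]}{\hat h[\beta]}&=0,\qquad
\br{\hat\cD[\xi]}{\hat h[\alpha]}=\hat h[\xi\cdot\partial\alpha],\nonumber\\
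\br{\hat\cD[\xi]}{\hat\cD[\xi']}&=\hat\cD\big[[\xi,\xi']\big].
\label{first}
\end{align}
\emph{The $D+1$ constraints are first-class as operators, off shell, at every finite $N$.}

Gaussian integration by parts gives
$\int d\mu\,\Lambda[A]e_J=\int d\mu\,\Delta[\frac12(A+A^T)]e_J$. Taking $A=\alpha$ and $A=\cL_\xi$, we find
\begin{equation}
\hat h[\alpha]Z=0,\qquad \hat\cD[\xi]Z=0
\label{WDW}
\end{equation}
for all admissible sources. No expansion in the coupling is involved.

Conversely, the constraints determine the perturbation series of the boundary theory. Assign degree $|X|$ to $J(X)$, and let $\Psi=\sum_d\Psi_d$ be a formal power series in the sources. The operator $N^2\hat L[1]$ counts the degree, and Eq.~(\ref{Q}) shows that $\hat Q$ raises it by two. The equation $\hat h[1]\Psi=0$ thus reads $d\,\Psi_d=\frac{N^2}2\hat Q[1]\Psi_{d-2}$. Its only solution with $\Psi_0=1$ is
\begin{equation}
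\Psi=e^{\frac{N^2}4\hat Q[1]}\,1=\Big(e^{\frac12\Delta[1]}e_J\Big)\Big|_{\Phi=0}.
\end{equation}
By Wick's theorem this is the Taylor series of $Z$ at $J=0$. This completes the proof of the first statement.

The bulk is generated by repeating the coarse graining and the shift with arbitrary $\alpha(x,z)$ and $\xi(x,z)$,
\begin{equation}
\partial_z\hat{\cal U}=-N^2\,\hat{\cal U}\,\big(\hat h[\alpha]+\hat\cD[\xi]\big),\qquad \hat{\cal U}(0)=1 .
\label{evol}
\end{equation}
On power series this equation has a unique solution, because the generator is the sum of a linear transport term and a term that raises the degree. By Eq.~(\ref{WDW}), $Z=\hat{\cal U}(z_1)Z$ for all $z_1$. In path integral notation,
\begin{equation}
Z[J]=\int_{J(0)=J} DJ\,DP\;
\exp\Big\{N^2\int_0^{z_1}dz\,\big(P\,\partial_zJ-h[\alpha]-\cD[\xi]\big)\Big\}\,Z[J(z_1)],
\end{equation}
with $P$ integrated along imaginary directions. Multi-trace deformations act on $Z$ as functions of $\hat P$ and affect only the boundary at $z=0$.

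The algebra (\ref{first}) can be integrated. Define diffeomorphisms $\varphi_z$ by $\partial_z\varphi_z^*=\cL_\xi\varphi_z^*$ and $\varphi_0=\mathrm{id}$, and let $(\hat{\cal U}_\varphi\Psi)[J]=\Psi[\varphi^*J]$. Covariance gives $\hat{\cal U}_\varphi\hat h[\alpha]=\hat h[\alpha\circ\varphi^{-1}]\hat{\cal U}_\varphi$. Since the $\hat h$ commute, Eq.~(\ref{evol}) is solved by
\begin{equation}
\hat{\cal U}(z_1)=e^{-N^2\hat h[a]}\,\hat{\cal U}_{\varphi_{z_1}},\qquad
a=\int_0^{z_1}dz\;\alpha_z\circ\varphi_z^{-1}.
\end{equation}
The evolution operator itself, and not just its action on $Z$, depends only on the final slice $(a,\varphi_{z_1})$.

\section{Hamiltonian gravity}

In general relativity two normal deformations of a slice commute to a tangential one, with the inverse metric as coefficient. In Eq.~(\ref{first}) they commute to zero. We now show that this is a matter of basis. The generator $h$ moves a slice along a fixed family of lines in a bulk geometry, and these lines need not be normal to it.

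\subsection{Clock and metric}

By Eq.~(\ref{QL}), the operators $\hat Q(x,y)$ commute with one another and evolve autonomously,
\begin{equation}
\br{\hat Q(x,y)}{\hat h[f]+\hat\cD[\xi]}=-\big(f(x)+f(y)\big)\hat Q(x,y)+(\cL_\xi\hat Q)(x,y).
\label{Qflow}
\end{equation}
We construct the geometry from them. For a smooth symmetric kernel that is positive on the diagonal, define
\begin{equation}
g_{\mu\nu}[Q](x)=\frac{\partial}{\partial x^\mu}\frac{\partial}{\partial y^\nu}\ln Q(x,y)\Big|_{y=x}.
\end{equation}
This is unchanged when $Q(x,y)$ is multiplied by $e^{u(x)+u(y)}$. It is therefore invariant under $h$. It is also a tensor, since the Jacobian factors of a half-density have that form. The matrix $Q(x,x)g_{\mu\nu}$ is the Schur complement of $Q(x,x)$ in the Gram matrix of $\delta_x,\partial_\mu\delta_x$ with respect to $Q$. Hence $g$ is positive definite if $Q$ is \emph{strictly positive}, by which we mean $\langle u,Qu\rangle>0$ for every nonzero real distribution $u$.

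Next define
\begin{equation}
T(x)=-\frac12\ln\frac{Q(x,x)}{\sqrt{\det g(x)}},\qquad
\bar Q(x,y)=e^{T(x)+T(y)}Q(x,y).
\end{equation}
Under the variation $\delta Q$ given by the right side of Eq.~(\ref{Qflow}),
\begin{equation}
\delta T=f+\xi\cdot\partial T,\qquad \delta\bar Q=\cL_\xi\bar Q .
\label{clock}
\end{equation}
The scalar $T$ is a local clock that records the depth of coarse graining.

Let $\gamma_{\mu\nu}(w,x)$ be any smooth one-parameter family of metrics that is built smoothly and covariantly from $\bar Q$. Two examples are
\begin{equation}
\gamma(w)=e^{-2w}g[\bar Q]\qquad\text{and}\qquad
\gamma(w)=g\big[\chi(e^{-2w}\bar Q)\big],\quad \chi(c)=\Big(\frac{c}{1+c}\Big)^r,
\label{gamma}
\end{equation}
with an integer $r\ge2$. The first uses only finitely many derivatives of $Q$ on the diagonal. In the second, $\bar Q$ is treated as an operator on half-densities, and $\chi$ selects the modes that still exceed the noise at depth $w$. Writing $\chi(c)=c\,[c^{r-2}(1+c)^{-r}]\,c$ shows that its kernel is smooth and depends smoothly on $c$ when $1+c$ is invertible. It also shows that $\chi(c)$ is strictly positive when $c$ is.

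For $\sigma=\pm1$, the bulk metric is
\begin{equation}
ds^2=\sigma\,dw^2+\gamma_{\mu\nu}(w,x)\,dx^\mu dx^\nu ,
\label{bulk}
\end{equation}
and the current RG slice is the graph $w=T(x)$. We write $T_\mu=\partial_\mu T$ and $T^\mu=\gamma^{\mu\nu}T_\nu$, with $\gamma$ evaluated on the slice, and set
\begin{equation}
W=\sqrt{1+\sigma T_\mu T^\mu},\qquad b^\mu=-\frac{\sigma T^\mu}{W}.
\end{equation}
The induced metric and its inverse are
\begin{equation}
G_{\mu\nu}=\gamma_{\mu\nu}+\sigma T_\mu T_\nu,\qquad
G^{\mu\nu}=\gamma^{\mu\nu}-\frac{\sigma T^\mu T^\nu}{W^2}.
\end{equation}
Differentiation gives two identities that we will need,
\begin{equation}
\frac{\partial W}{\partial T_\mu}=-b^\mu,\qquad
\frac{\partial b^\mu}{\partial T_\nu}=-\frac{\sigma}{W}G^{\mu\nu}.
\label{ids}
\end{equation}
We call a kernel \emph{geometric} if $g$ is defined and positive, $\gamma$ is defined and positive near the slice, and $W^2>0$. These are open conditions. For the choices (\ref{gamma}) and $\sigma=1$, every strictly positive kernel is geometric. For $\sigma=-1$ the slice must in addition be spacelike.

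\subsection{Functions of $\hat Q$}

Because the $\hat Q(x,y)$ commute, polynomials in them have no ordering ambiguity. We extend them to smooth functionals $F$ as series in $1/N$. Fix $(J,P)$, let $Q_0$ be the value of Eq.~(\ref{Q}) there at $N=\infty$, and suppose that $Q_0$ is geometric. We define the symbol of $F(\hat Q)$ at this point to be that of
\begin{equation}
\sum_{k\ge0}\frac1{k!}\,F^{(k)}(Q_0)\cdot(\hat Q-Q_0)^{\otimes k},
\label{calc}
\end{equation}
with $Q_0$ treated as a constant.

When a product of $k$ factors $\hat Q-Q_0$ is evaluated with Eq.~(\ref{star}), a factor that is not differentiated is $O(1/N)$. Each contraction involves two factors and costs $N^{-2}$. The $k$-th term is therefore $O(N^{-k})$. It is finite, since the product is smooth in all of its $2k$ points. Each order in $1/N$ thus involves only finitely many derivatives of $F$. For polynomial $F$, Eq.~(\ref{calc}) is the usual operator.

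Let $\delta F$ be the variation of $F$ under Eq.~(\ref{Qflow}), with $f$ and $\xi$ ordinary functions. Then
\begin{equation}
F_1(\hat Q)F_2(\hat Q)=(F_1F_2)(\hat Q),\qquad
\br{F(\hat Q)}{\hat h[f]+\hat\cD[\xi]}=(\delta F)(\hat Q).
\label{rules}
\end{equation}
For polynomials these follow from commutativity and the Leibniz rule. In general, at a given point of phase space and a given order in $1/N$, both sides depend on finitely many derivatives of the functionals at $Q_0$. The functionals can be replaced by Taylor polynomials, which proves Eq.~(\ref{rules}) to all orders.

\subsection{Hypersurface deformation algebra}

We omit hats from now on. Let $f$ and $\xi$ be functionals of $Q$, always placed to the left of the constraint densities that they smear. Eqs.~(\ref{first}) and (\ref{rules}) give
\begin{equation}
\br{h[f]+\cD[\xi]}{h[f']+\cD[\xi']}=h[f'']+\cD[\xi''],
\end{equation}
\begin{equation}
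f''=\xi\cdot\partial f'-\xi'\cdot\partial f-\delta f'+\delta'f,\qquad
\xi''=[\xi,\xi']-\delta\xi'+\delta'\xi .
\label{algebroid}
\end{equation}
Here $\delta$ and $\delta'$ are the variations with parameters $(f,\xi)$ and $(f',\xi')$. All coefficients commute with one another, so $f''$ and $\xi''$ again stand on the left and no reordering is needed.

For an ordinary function $\alpha$, define
\begin{equation}
H[\alpha]=h[\alpha W]+\cD[\alpha b].
\label{H}
\end{equation}
Since $W$ is invertible, $(H,\cD)$ and $(h,\cD)$ are equivalent sets of constraints. In particular $H[\alpha]Z=0$.

To compute $\br{H[\alpha]}{H[\beta]}$, put $(f,\xi)=(\alpha W,\alpha b)$ and $(f',\xi')=(\beta W,\beta b)$, and let
\begin{equation}
\omega_\mu=\alpha\,\partial_\mu\beta-\beta\,\partial_\mu\alpha .
\end{equation}
Then $\alpha f'-\beta f=0$ and $\alpha\partial_\mu f'-\beta\partial_\mu f=W\omega_\mu$. By Eqs.~(\ref{clock}) and (\ref{ids}), and because $W$ is a scalar and $b$ a vector,
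\begin{align}
\delta W&=f\,\partial_wW-b^\mu\partial_\mu f+\xi\cdot\partial W,\nonumber\\
\delta b^\mu&=f\,\partial_wb^\mu-\frac\sigma WG^{\mu\nu}\partial_\nu f+[\xi,b]^\mu .
\end{align}
Here $\partial_w$ acts on the argument of $\gamma$. These terms cancel in Eq.~(\ref{algebroid}), and so do the terms $\xi\cdot\partial W$. What remains of the first component is
\begin{equation}
f''=W\,b\cdot\omega-W\,b\cdot\omega=0 .
\end{equation}
In the second, $[\alpha b,\beta b]=(b\cdot\omega)b$ cancels against
$-\beta[\alpha b,b]+\alpha[\beta b,b]=-(b\cdot\omega)b$. This leaves
\begin{equation}
\xi''^\mu=-\sigma\,G^{\mu\nu}\omega_\nu .
\end{equation}
For $\br{\cD[\xi]}{H[\alpha]}$ with an ordinary vector field $\xi$, Eq.~(\ref{algebroid}) gives $f''=(\xi\cdot\partial\alpha)W$ and $\xi''=(\xi\cdot\partial\alpha)b$. Altogether,
\begin{align}
\br{\cD[\xi]}{\cD[\xi']}&=\cD\big[[\xi,\xi']\big],\nonumber\\
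\br{\cD[\xi]}{H[\alpha]}&=H[\xi\cdot\partial\alpha],\nonumber\\
\br{H[\alpha]}{H[\beta]}&=-\sigma\,\cD\big[G^{\mu\nu}(\alpha\,\partial_\nu\beta-\beta\,\partial_\nu\alpha)\big].
\label{dirac}
\end{align}
\emph{This is the Dirac algebra. It holds off shell and to all orders in $1/N$ wherever $Q_0$ is geometric, with the structure function to the left of the constraint.} This proves the second statement.

The classical meaning is the familiar one. The tangent vectors of the slice are $e_\mu=\partial_\mu+T_\mu\partial_w$, and its unit normal is $n=W\partial_w+b^\mu e_\mu$. By Eq.~(\ref{clock}), the generator $H[\alpha]+\cD[\xi]$ leaves the geometry (\ref{bulk}) fixed up to a relabeling of points, and moves the slice with velocity $\alpha n+\xi^\mu e_\mu$. Along any trajectory, the metric
\begin{equation}
\sigma\alpha^2dz^2+G_{\mu\nu}(dx^\mu+\xi^\mu dz)(dx^\nu+\xi^\nu dz)
\end{equation}
is therefore a pull-back of Eq.~(\ref{bulk}). Different lapses and shifts are different coordinates on the same spacetime.

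\subsection{Non-degeneracy at arbitrary coupling}

It remains to check that interacting theories have geometric kernels. Take the quartic model (\ref{quartic}) with any $\lambda\ge0$, and choose the free parameter $\kappa\ge3\lambda\max_xC(x,x)$. We use the Brascamp-Lieb inequality\cite{BL}: multiplying a Gaussian measure by a log-concave function, and normalizing, does not increase the variance of any linear functional. The function $\tr\,\phi^4$ is convex and even. Hence $\langle\tau(\phi(x)^2)\rangle\le\nu C(x,x)$, and Eq.~(\ref{twopt}) gives $\langle Q\rangle\le2\nu\kappa C$.

For a lower bound, evaluate Eq.~(\ref{Q}) at $P=O[\Phi]$ and average. The first line is $2\tau(\Theta_0(x)\Theta_0(y))$, where $\Theta_0$ is the traceless part of $\Theta$. This is a non-negative kernel. With the sources (\ref{embed}), the average of the second line is the operator
\begin{equation}
K\Big[2\nu\kappa-\lambda\Big(2+\frac3N-\frac6{N^2}\Big)\big\langle\tau(\phi^2)\big\rangle\Big]K .
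\end{equation}
The factor in parentheses lies between $0$ and $3$, and $\nu\ge\frac12$. Therefore
\begin{equation}
\frac\kappa2\,K^2\;\le\;\langle Q\rangle\;\le\;2\nu\kappa\,C .
\end{equation}
Since $K$ annihilates no nonzero distribution, $\langle Q\rangle$ is strictly positive, with bounds uniform in $N$. Rescalings and diffeomorphisms preserve strict positivity. For $\sigma=1$ the kernel is thus geometric on every slice. For $\sigma=-1$ it is geometric on every spacelike slice, in particular when $T$ is constant.

\section{A simple example}

Consider a translationally invariant theory on a flat torus, and evaluate the metric on $\langle Q\rangle$. Let $c(k)$ be the Fourier transform of this kernel. The clock $T$ is constant, and we absorb it into the origin of $w$. In the infinite volume limit, the second choice in Eq.~(\ref{gamma}) becomes
\begin{equation}
\gamma_{\mu\nu}(w)=\frac{\int d^Dk\;k_\mu k_\nu\,\chi(e^{-2w}c(k))}{\int d^Dk\;\chi(e^{-2w}c(k))}.
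\label{flat}
\end{equation}
For the free theory at $N=\infty$ and $\epsilon\to0$, we have $c=\kappa/(k^2+m^2)$. Then $\chi$ is proportional to $(k^2+m^2+\kappa e^{-2w})^{-r}$, and for $2r>D+2$
\begin{equation}
ds^2=\sigma\,dw^2+\frac{m^2+\kappa e^{-2w}}{2r-D-2}\,dx^2 .
\end{equation}
As $m\to0$ this is Euclidean anti-de Sitter space for $\sigma=1$, and de Sitter space for $\sigma=-1$.

Interactions enter through the exact propagator. Suppose that at a critical point $c(k)\sim A|k|^{\eta-2}$ as $k\to0$, with $\eta<2$, and that $c(k)|k|^{2-\eta}$ is bounded. Choose $r(2-\eta)>D+2$ and substitute $k=e^{-w/\ell}k'$ with $\ell=1-\eta/2$. Dominated convergence in Eq.~(\ref{flat}) gives
\begin{equation}
\gamma_{\mu\nu}(w)\sim\mathrm{const}\times e^{-2w/\ell}\,\delta_{\mu\nu}\qquad(w\to\infty).
\end{equation}
The infrared region has constant curvature, and its radius $\ell$ in units of the clock is set by the anomalous dimension. If instead $c(k)$ is bounded, as in a massive phase, and decays rapidly, then $e^{2rw}\chi\to c^r$ and $\gamma$ tends to a constant. The warping stops.

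\section{Ultralocal reference action vs.\ running reference action}

We finally compare with the scheme of Ref.~\cite{LEE12}, in Euclidean signature and with its kernels left unexpanded. There the whole quadratic action, with kernel $\cM$, serves as the reference. A step changes $\cM$ by $dz\,\cM_\alpha$ and integrates out a field with propagator $dz\,R_\alpha$, where $R_\alpha=\cM^{-1}\cM_\alpha\cM^{-1}$. Any quadratic term generated in this way is absorbed into $\cM$. The integration acts on the interaction as $1+\frac12dz\,\Delta[R_\alpha]$. By Eq.~(\ref{dict}), the Hamiltonian at $N=\infty$ is
\begin{equation}
\tilde h[\alpha]=E_\alpha+\frac12\int_{x,y}\cM_\alpha(x,y)P(xy)-\frac14\tilde Q[R_\alpha].
\label{old}
\end{equation}
Here $E_\alpha$ is the Casimir energy, and $\tilde Q$ is Eq.~(\ref{Q}) at $N=\infty$ with the source of length two omitted. In this scheme $R_\alpha$ and $P$ are smooth, so the vertices may be local. The covariant operator basis of Ref.~\cite{LEE12} differs from ours by a change of source variables, which does not affect Poisson brackets. We allow $E_\alpha$, $\cM_\alpha$ and $R_\alpha$ to be arbitrary differentiable functions of the sources, linear in $\alpha$.

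We evaluate the bracket at sources whose only interaction is Eq.~(\ref{quartic}), with $\lambda>0$. There
\begin{align}
-\frac14\tilde Q[R_\alpha]={}&\frac\lambda2\int_uR_\alpha(u,u)P(uu)\nonumber\\
&-\frac{\lambda^2}2\int_{u,v}R_\alpha(u,v)\big[P(uuuvvv)-P(uuu)P(vvv)\big].
\end{align}
So $\tilde h$ does not contain $P_4$, the momentum of length four. The momentum constraint contains it only through $P(uuuu)$.

The bracket is $\{\tilde h[\alpha],\tilde h[\beta]\}=\delta_\beta\tilde h[\alpha]-\delta_\alpha\tilde h[\beta]$, where $\delta_\alpha$ varies the sources by $\partial\tilde h[\alpha]/\partial P$. This variation has components of lengths two, three and six, none of which depends on $P_4$. We look for $P_4$ in $\delta_\alpha\tilde h[\beta]$. Variations of $E_\beta$, $\cM_\beta$ and $R_\beta$ multiply only momenta of lengths two, three and six. Varying a source in the first line of Eq.~(\ref{Q}) produces $P_5$, $P_2P_3$, $P_8$ and $P_5P_3$. Thus $P_4$ arises only from the second line, when two adjacent points of the new sixth order vertex are contracted. The cyclic word $uuuvvv$ has six adjacent pairs, and they give
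\begin{equation}
-\lambda^2\int_{u,v}R_\alpha(u,v)\Big[R_\beta(u,u)P(uvvv)+\frac12R_\beta(u,v)P(uuvv)\Big].
\label{adj}
\end{equation}
After antisymmetrization,
\begin{equation}
\{\tilde h[\alpha],\tilde h[\beta]\}
=\lambda^2\int_{u,v}\big[R_\alpha(u,v)R_\beta(u,u)-R_\beta(u,v)R_\alpha(u,u)\big]P(uvvv)+\cdots,
\label{anomaly}
\end{equation}
where the omitted terms do not contain $P_4$.

Take any solution $P$ of the constraints over these sources, for instance the large $N$ saddle point. Add to $P_4$ the symmetrization of $f_1\otimes f_2\otimes f_2\otimes f_2$, where $f_1$ and $f_2$ have disjoint supports. All constraints remain satisfied, while $P(uvvv)$ changes by a multiple of $f_1(u)f_2(v)^3$. If the constraints are first-class, the square bracket in Eq.~(\ref{anomaly}) must therefore vanish for all $u\ne v$.

Assume that $R_1(u,u)\neq0$, and put $\rho(u)=R_\alpha(u,u)/R_1(u,u)$. With $\beta=1$ the condition reads $R_\alpha(u,v)=\rho(u)R_1(u,v)$. Both kernels are symmetric, and $R_1$ is nonzero near the diagonal. Hence $\rho$ is locally constant, and so constant. \emph{The constraints (\ref{old}) can be first-class only if $R_\alpha=\rho[\alpha]R_1$ with a number $\rho[\alpha]$, that is, only if every lapse generates the same global RG step.}

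The prescription of Ref.~\cite{LEE12} is not of this kind. Take a flat torus and $\cM=\Omega e^{\epsilon\Omega}$. The prescription multiplies the terms with $n$ derivatives, $2<n\le n_c$, by $e^{(n-2)\alpha(x)dz}$, where $n_c$ is large. Thus $\cM_1$ is a nonzero polynomial in $k^2$ with non-negative coefficients, and $R_1(u,u)>0$. The differential operator $\cM_\alpha$ vanishes on any open set on which $\alpha$ does. So $\cM_\alpha=\rho[\alpha]\cM_1$ would force $\rho[\alpha]=0$ for every such $\alpha$. The constant lapse is a sum of two such functions, which contradicts $\rho[1]=1$. This proves the third statement.

The origin of the failure is visible in Eq.~(\ref{adj}). Its first term is a tadpole joined to a quartic vertex by a hard propagator. If the quadratic correction had been kept as a vertex, the first line of Eq.~(\ref{Q}) would have supplied $-\lambda^2\int R_\beta(u,v)R_\alpha(u,u)P(uvvv)$ as well, and the sum would have been symmetric in $\alpha$ and $\beta$. Absorbing the correction into the reference action removes this partner. The white noise reference needs no updating, because it contains no metric. This is how our scheme achieves both background independence and closure.

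\section{Summary and discussion}

We have constructed a background independent quantum RG for regularized matrix field theories in which the $D+1$ bulk constraints close exactly at finite $N$. The phase space of single-trace sources contains a commuting family of operators, $\hat Q(x,y)$, whose expectation value is the exact two-point function. It provides a local clock and a metric. Written along the normal of the resulting slices, the constraints obey the Dirac algebra to all orders in $1/N$. The algebra postulated in Ref.~\cite{SHYAM} is thus realized by an explicit coarse graining of an interacting theory, with a composite metric. We have also shown that independence of the partition function from the lapse does not by itself imply closure.

The results have definite limits. The cutoff $\epsilon$ is finite and the boundary theory is Euclidean. The generator $H$, unlike $h$, is not polynomial in the momenta, and we have defined it only as a series in $1/N$. We have not derived Einstein's equations or locality below the curvature scale. Indeed, Eq.~(\ref{dirac}) holds for either signature and for every covariant choice of $\gamma$. When all single-trace fields are kept, the constraint algebra alone therefore selects neither the metric nor its dynamics. A further condition is needed, and the natural candidate is that $H$ be local with respect to $G_{\mu\nu}$ on scales much shorter than the curvature radius. Which field theories admit such a choice remains open.

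\section*{Appendix A: From matrix configurations to the full phase space}

Let $B(P;N)$ be a polynomial in $N$ and $1/N$. Suppose that its coefficients are polynomials, with smooth kernels, in the momenta of length at most $k_0$. We prove that \emph{if $B(O[\Phi];N)=0$ for every $N\ge2$ and every smooth symmetric traceless $N\times N$ field $\Phi$, then $B$ vanishes identically.} In Sec.~III this is applied at fixed $J$ to the difference of the two sides of each relation. Below, $O[\Phi]$ denotes the collection of $O(X)$ with $2\le|X|\le k_0$.

We first separate the powers of $N$. The field $\Phi\otimes1_l$ has size $lN$ and the same normalized traces as $\Phi$. Hence $B(O[\Phi];lN)=0$ for all $l\ge1$. Each coefficient $B_i$ of the expansion in $N$ therefore vanishes on $O[\Phi]$, for fields of every size.

Next we pass to linear combinations. Take fields $\Phi_1,\dots,\Phi_n$ of any sizes, and form a direct sum of several copies of each, together with a block of zeros. Its normalized traces are $\sum_as_aO[\Phi_a]$, where $s_a$ is the fraction of the total size occupied by the copies of $\Phi_a$. Any positive rational numbers with $\sum_as_a<1$ can be obtained. A polynomial that vanishes at all such $s_a$ vanishes for all real $s_a$. So $B_i$ vanishes on the linear span of the $O[\Phi]$.

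It remains to show that this span is dense. For $3\le k\le k_0$, let $A_a=E_{a,a+1}+E_{a+1,a}$, where $E_{a,b}$ are the $k\times k$ matrix units and the indices are taken modulo $k$. These matrices are symmetric and traceless. For smooth half-densities $f_a$, put
\begin{equation}
\Phi(x)=\sum_{a=1}^ks_af_a(x)A_a .
\end{equation}
Then $O[\Phi]$ is a polynomial in the $s_a$, and each of its coefficients lies in the span of its values. The coefficient of $s_1\cdots s_k$ has only a component of length $k$. For distinct $a_1,\dots,a_k$, the trace $\tr(A_{a_1}\cdots A_{a_k})$ counts the closed walks on a $k$-gon that use its edges in the given order. It equals one for the $2k$ cyclic and reversed cyclic orders, and zero otherwise. The coefficient is therefore a nonzero multiple of the symmetrization of $f_1\otimes\cdots\otimes f_k$ under cyclic permutation and reversal. For $k=2$ the same conclusion follows from $\Phi=(s_1f_1+s_2f_2)\,\mathrm{diag}(1,-1)$.

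Finite sums of these symmetrized products are dense among the momenta, independently for each length. Since $B_i$ has smooth kernels, it vanishes for all $P$.

\end{document}
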